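\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\n}{\mathfrak n}
\newcommand{\C}{\mathcal C}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Geodesic Motions and Collisions in Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let particles fill an open subset of a finite volume hyperbolic manifold of any dimension, and let them move along geodesics with a nonzero Lipschitz field of initial velocities. We prove that two of them collide. The same holds for $C^2$ fields on every negatively curved locally symmetric space of finite volume. Hence these spaces have no geodesic motions of this regularity, which answers a question of Allout, Boukholkhal, Messaci and Zeghib for them. We also show that every continuous geodesic motion of a closed negatively curved 3-manifold is stationary.
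\end{abstract}

\maketitle

\section{Introduction}

In [ABMZ], Allout, Boukholkhal, Messaci and Zeghib asked for a description of the unit vector fields $V$ on a Riemannian manifold for which the maps $p\mapsto \exp_p(tV(p))$ are injective for all $t$. Foliations by geodesics give examples, and on flat 3-tori and odd dimensional spheres there are many others. They proved that a closed hyperbolic 3-manifold has no such field. Their proof differentiates $V$ twice to show that it is tangent to a foliation by geodesics, and then applies Zeghib's theorem [Z1] that no such foliation exists. The computation is special to dimension 3.

We treat all dimensions by following the particles to the sphere at infinity. In one of the two time directions, their endpoints fill out a set of about half the dimension of the manifold. After a long time, a small cloud of particles is therefore stretched along a submanifold of at least half the dimension. This submanifold is invariant under a unipotent group, so Ratner's theorem makes it cross one of its translates, and the crossing forces a collision. The argument only needs $V$ on a small ball.

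\subsection{Definitions:}
The terminology follows [ABMZ], except that we allow local fields and arbitrary speeds. Manifolds are connected, complete, and of dimension at least 2.

\begin{defn}
Let $V$ be a continuous vector field on an open subset $O$ of a Riemannian manifold $M$, and put
\[F_t(p)=\exp_p(tV(p)).\]
The points of $O$ are called {\it particles}. Two distinct particles $p,q$ {\it collide} if $F_t(p)=F_t(q)$ for some $t\in\R$. If no two particles collide, $V$ is {\it collision-free}.
\end{defn}

\begin{defn}
A {\it geodesic motion} is a collision-free unit vector field defined on all of $M$. A unit vector field is {\it stationary} if for every particle $p$ the geodesic $t\mapsto F_t(p)$ is an integral curve of $V$ for small $|t|$.
\end{defn}

A stationary geodesic motion is an oriented foliation by geodesics. In a general one, two trajectories may pass through the same point, provided they do so at different times. Equivalently, a geodesic motion is a foliation of the spacetime $(M\times\R,\,g-dt^2)$ by null geodesics.

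\textbf{Notation:} $X$ is the universal cover of $M$, $\Gamma$ is the deck group, and $n=\dim M$. The geodesic flow on the tangent bundle is $\Phi_t$. For a nonzero vector $v$ tangent to $X$, the forward and backward endpoints of its geodesic are $v^+,v^-\in\partial X$.

\subsection{Main Results:}\

\medskip
\textbf{Theorem A:} {\it Let $M$ be a negatively curved locally symmetric manifold of finite volume, and let $V$ be a vector field on an open subset of $M$ which is not identically zero. Assume that $V$ is locally Lipschitz if $M$ has constant curvature, and $C^2$ otherwise. Then two particles collide.}

\medskip
\textbf{Corollary:} {\it Let $M$ be as in Theorem A.
\begin{enumerate}
\item $M$ has no $C^2$ geodesic motion. If $M$ has constant curvature, it has no locally Lipschitz one.
\item If $M$ is closed, every smooth solution of the Burgers equation $\partial_tw+\nabla_ww=0$ on $M\times\R$ is zero.
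\item If $M$ is closed, every smooth solution of the incompressible Euler equations whose pressure gradient vanishes during an interval of time is zero on that interval.
\end{enumerate}}

\medskip
\textbf{Outline of the Proof:}

Suppose that $V$ is collision-free. We reach a contradiction in three steps.

\begin{enumerate}
\item Since $M$ has finite volume, the maps $F_t$ preserve volume. This prevents the particles from concentrating near totally geodesic submanifolds (Section 3).
\item Seen from a suitable moving particle, its neighbors converge to a submanifold of dimension at least $n/2$, which we call a sheet (Section 4).
\item A sheet meets one of its $\Gamma$-translates transversely, unless its position is exceptional. The first step rules out the exceptional positions, and a transverse intersection gives a collision (Section 5).
\end{enumerate}

In dimension 3, sheets can be replaced by large spheres. Then neither derivatives nor symmetry are needed, and we get the following (Section 6).

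\medskip
\textbf{Theorem B:} {\it Let $M$ be a closed 3-manifold of negative sectional curvature. Every continuous collision-free unit vector field on an open subset of $M$ is stationary. In particular, by [Z1], a closed hyperbolic 3-manifold has no continuous geodesic motion.}

\section{Preliminaries}

We first recall the argument of [ABMZ, Section 5]. On a closed hyperbolic 3-manifold, the Jacobian of $F_t$ is a Laurent polynomial in $e^t$ with bounded integral, so it equals 1. This says that $\nabla V$ has eigenvalues $1$ and $-1$ on $V^\perp$. A curvature computation along the two eigendirections then gives $\nabla_VV=0$. We will use their volume argument as Lemma 3.1. In higher dimensions the eigenvalues are repeated, and $\nabla V$ may have Jordan blocks, so the second half needs a replacement.

The graph of a stationary motion is invariant under the geodesic flow. Zeghib studied invariant submanifolds and invariant rectifiable sets in [Z2] and [Z3]. The graph of a general collision-free field is not invariant, and there is no a priori bound on the Lipschitz constants of the velocity fields at later times. Euler flows of constant pressure, which appear in the Corollary, were studied in [Mi] and [KM].

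We will use the following standard facts.

\begin{itemize}
\item In a simply connected manifold of nonpositive curvature, the distance between two unit speed rays with the same endpoint is nonincreasing. If the curvature is at most a negative constant, it tends to 0 after a shift of parameter.
\item Transverse intersections are stable in the $C^0$ sense. If two smooth maps into a manifold meet transversely at some point, then any two continuous maps sufficiently close to them on compact sets also meet. This follows from Brouwer degree, after restricting to disks of complementary dimensions.
\item The geodesic flow of a closed negatively curved manifold is topologically mixing on the unit tangent bundle [An].
\item A closed hyperbolic 3-manifold has no continuous foliation by geodesics [Z1]. This is used only for the last sentence of Theorem B.
\end{itemize}

\subsection{Rank one symmetric spaces:}

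Let $X$ be a negatively curved symmetric space and let $G$ be the identity component of its isometry group. Fix a unit vector $v_0$ at a point $o$. The stabilizer $K$ of $o$ is transitive on the unit sphere of $T_oX$. Let $a_s\in G$ be the transvection by distance $s$ along the geodesic of $v_0$, so that $\Phi_s(gv_0)=ga_sv_0$.

Let $N$ be the horospherical subgroup fixing $v_0^-$. It acts simply transitively on $\partial X-\{v_0^-\}$, and $(\nu,\sigma)\mapsto\nu a_\sigma o$ is a diffeomorphism $N\times\R\to X$. Its Lie algebra is $\n=\n_1\oplus\n_2$, where $\n_2=[\n_1,\n_1]$ is central. After scaling the metric, the automorphism
\[\delta_s(\nu)=a_{-s}\nu a_s\]
acts by $e^s$ on $\n_1$ and by $e^{2s}$ on $\n_2$. In constant curvature $\n_2=0$.

The sphere $\partial X$ carries a $G$-invariant {\it horizontal distribution}. In each chart $\nu\mapsto g\nu v_0^+$, it is the left invariant distribution given by $\n_1$. So a map $\exp(f_1+f_2)$, with $f_i$ taking values in $\n_i$, is horizontal exactly when
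\begin{equation}\label{horizontal}
df_2=\tfrac12[f_1,df_1].
\end{equation}

We need two theorems about subgroups of $G$.

\begin{itemize}
\item (Ratner [R1], [R2]) Let $\Gamma<G$ be a lattice. There is a countable family of closed connected subgroups $H<G$, each containing $\Gamma\cap H$ as a lattice, with the following property. For every unipotent one-parameter subgroup $U<G$, there is an $H\supset U$ in the family with $\overline{\Gamma U}=\Gamma H$.
\item (Karpelevich [Ka], Mostow [Mo]) The Lie algebra of a connected semisimple subgroup $S<G$ is invariant under the Cartan involution at some point $y\in X$. In particular the orbit $Sy$ is totally geodesic.
\end{itemize}

\section{Preserving Volume}

In Sections 3, 4 and 5, $M$ and $V$ are as in Theorem A, and we assume for contradiction that $V$ is collision-free. Restrict $V$ to a small embedded ball on which it is Lipschitz and $|V|$ lies between two positive constants. Lift this ball to a ball $B\subset X$. A collision in a cover of $M$ would give one in $M$, so we may pass to a finite cover and assume $\Gamma<G$. We write $F_t$ both for the map $B\to X$ and for its projection to $M$. Put
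\[u=V/|V|,\qquad \ell_q(s)=\exp_q(su(q)),\qquad e^\pm(q)=u(q)^\pm.\]

\begin{lem}
For almost every $p\in B$, the Jacobian $J_t(p)$ of $F_t$ equals 1 for all $t$.
\end{lem}

\begin{proof}
Let $V$ be differentiable at $p$. Along the geodesic $F_t(p)$, in a parallel orthonormal frame, the Jacobi equation reads $Y''=\Lambda^2Y$ for a constant nonnegative symmetric matrix $\Lambda$. Hence
\begin{equation}\label{jacobian}
J_t(p)=\det\Big(\cosh(t\Lambda)+\frac{\sinh(t\Lambda)}{\Lambda}\,(\nabla V)_p\Big),
\end{equation}
where the fraction means $t$ on the kernel of $\Lambda$. This is a finite linear combination of functions $t^je^{\lambda t}$ with $j\geq0$ and $\lambda$ real. If such a combination is not constant, its absolute value tends to infinity as $t\to+\infty$ or as $t\to-\infty$.

Since $F_t:B\to M$ is injective and locally Lipschitz, the area formula gives $\int_B|J_t|\leq\vol(M)$. By Fatou's lemma, $\liminf|J_t(p)|$ is finite in both time directions for almost every $p$. For these $p$ we get $J_t(p)=J_0(p)=1$.
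\end{proof}

A vector $v$ tangent to $M$ is {\it backward recurrent} if $\Phi_{t_i}v\to v$ for some sequence $t_i\to-\infty$.

\begin{lem}
Let $\C\subset T^1M$ be closed. Suppose that the base points of the backward recurrent vectors in $\C$ lie in a null subset of $M$. Then for almost every $p\in B$, the orbit $\Phi_su(p)$ has an accumulation point in $T^1M-\C$ as $s\to+\infty$.
\end{lem}

\begin{proof}
Let $E$ be the set of particles with no such accumulation point. Thus $p\in E$ if and only if $f(\Phi_su(p))\to0$ for every $f\in C_c(T^1M-\C)$. Countably many $f$ suffice, so $E$ is Borel. Assume $\vol(E)>0$, and consider the measures on $TM$ given by
\[\mu_T=\frac1T\int_0^T(\Phi_t\circ V)_*(\vol|_E)\,dt.\]
They have mass $\vol(E)$, and they live on vectors whose length is in a fixed compact subinterval of $(0,\infty)$. By Lemma 3.1 and the injectivity of $F_t$, their projections to $M$ are at most $\vol$. As $\vol(M)<\infty$, the family is tight.

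Let $\mu$ be a weak limit as $T\to\infty$. It is a nonzero finite measure, it is invariant under $\Phi_t$, and its projection to $M$ is at most $\vol$. By dominated convergence, $\mu$-almost every vector has direction in $\C$. By Poincar\'e recurrence, $\mu$-almost every vector is backward recurrent. So the projection of $\mu$ is concentrated on a null set, a contradiction.
\end{proof}

\section{Stretching Particles into Sheets}

We begin by choosing the direction of time.

\begin{lem}
After possibly replacing $V$ by $-V$, one of the following holds.
\begin{enumerate}
\item[(I)] $\rank de^+\geq n/2$ on a subset of $B$ of positive measure.
\item[(II)] There are a ball $B'\subset B$ and $\sigma_0>0$ such that $\rank de^+\geq(n-1)/2$ on a subset of $B'$ of positive measure. Moreover, for $q\in B'$, $|\sigma|<\sigma_0$ and $t\in\R$, we have $\ell_q(\sigma)\in B$ and
\begin{equation}\label{shift}
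F_t(\ell_q(\sigma))=\ell_q(\sigma+|V(q)|t).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Replacing $V$ by $-V$ exchanges $e^+$ and $e^-$. Let $u$ be differentiable at $p$, and let $w\neq0$ lie in the kernels of both $de^+_p$ and $de^-_p$. The map $v\mapsto(v^-,v^+)$ on $T^1X$ is a submersion whose fibers are the orbits of the geodesic flow. So $du_p(w)$ is tangent to such an orbit. This means that $w$ is a multiple of $u(p)$ and $\nabla_uu=0$ at $p$. Therefore
\[\rank de_p^++\rank de_p^-\geq n-1,\]
and the sum is at least $n$ where $\nabla_uu\neq0$. If $\nabla_uu\neq0$ on a set of positive measure, we get (I).

Otherwise $\nabla_uu=0$ almost everywhere. The local flow of $u$ is bi-Lipschitz, so it preserves null sets. By Fubini's theorem, almost every integral curve of $u$ has zero acceleration at almost every time. Its velocity is Lipschitz, so it is a geodesic. By continuity all integral curves are geodesics.

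Two particles on the same geodesic with different speeds meet at some positive or negative time. Hence $|V|$ is constant along each integral curve. This gives \eqref{shift} on any smaller concentric ball $B'$, and the rank inequality gives the rest of (II).
\end{proof}

In case (I) put $B'=B$ and $I=\{0\}$. In case (II) put $I=(-\sigma_0,\sigma_0)$. Then \eqref{shift} holds for $q\in B'$ and $\sigma\in I$ in both cases.

\begin{defn}
Let $W_1\subset\n_1$ and $W_2\subset\n_2$ be subspaces, and let $Q:W_1\to\n_2$ be a homogeneous quadratic map. The map
\[\Psi:W_1\times W_2\times I\to X,\qquad \Psi(x,y,\sigma)=\exp(x+y+Q(x))\,a_\sigma o\]
is a smooth embedding. Its image $\Sigma$ is a {\it sheet} if $\dim\Sigma\geq n/2$ and one of the following holds:
\begin{itemize}
\item $W_2\neq0$;
\item $W_2=0$, $Q=0$, and $W_1$ is a nonzero abelian subalgebra.
\end{itemize}
\end{defn}

Every sheet contains $o$ and is invariant under a nontrivial one-parameter subgroup of $N$. Indeed, it is invariant under $\exp W_2$ in the first case and under $\exp W_1$ in the second.

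The next lemma says that particles spread out along sheets. That expanding submanifolds resemble unipotent orbits is familiar from the work of Shah [Sh]. The computation with $\delta_s$ is an elementary case of the blow-ups studied in [MV].

\begin{lem}
For every $p$ in a subset of $B'$ of positive measure, there are $g\in G$ with $gv_0=u(p)$, a sheet with parametrization $\Psi$, and continuous maps $q_s$ into $B$, defined on any given compact subset of $W_1\times W_2\times I$ for large $s$, such that
\[(ga_s)^{-1}\circ F_{s/|V(p)|}\circ q_s\longrightarrow\Psi\qquad(s\to+\infty)\]
uniformly on compact sets.
\end{lem}

\begin{proof}
Given $p$, choose $g$ with $gv_0=u(p)$. For $q$ near $p$ define $\nu(q)\in N$ by $e^+(q)=g\nu(q)v_0^+$, so that $\nu(p)=1$. In the first two steps we find $W_1,W_2,Q$ with $\dim W_1+\dim W_2=\rank de_p^+$, and continuous maps $r_s$ into $B'$, such that
\begin{equation}\label{blowup}
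d(r_s(x,y),p)=O(e^{-s}),\qquad \delta_s\big(\nu(r_s(x,y))\big)\to\exp(x+y+Q(x))
\end{equation}
uniformly on compact sets. We only use points $p$ satisfying the rank bound of Lemma 4.1. At these points the rank is positive, and $\rank de_p^++\dim I\geq n/2$.

\begin{enumerate}
\item {\it Constant curvature.} Let $p$ be any such point at which $V$ is differentiable. Put $W_1=d\nu_p(T_pX)$, $W_2=0$ and $Q=0$. Choose a linear right inverse $L:W_1\to T_pX$ of $d\nu_p$. Then $r_s(x)=\exp_p(e^{-s}Lx)$ satisfies \eqref{blowup}.

\medskip
\item {\it The other symmetric spaces.} Here $e^+$ is $C^2$. Near a point of $B'$ where its rank is maximal, $e^+$ is a submersion onto a $C^2$ submanifold $R\subset\partial X$. After shrinking, $R$ is tangent to the horizontal distribution either at every point or at no point. Let $p$ be any point of the resulting open subset of $B'$.

Use the chart $z\mapsto g\exp(z)v_0^+$ to view $R$ inside $\n$, and let $T$ be its tangent space at $0$. Parametrize $R$ near $0$ by a $C^2$ map $f=f_1+f_2$ on $T$, with $f(0)=0$ and $df_0$ the inclusion. Let $W_1=T\cap\n_1$, let $W_2$ be the projection of $T$ to $\n_2$, and let $L:W_2\to T$ be a linear right inverse of this projection. Put $Q(x)=\frac12(d^2f_2)_0(x,x)$. Taylor's formula gives
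\[\delta_sf(e^{-s}x+e^{-2s}Ly)\longrightarrow x+y+Q(x).\]
Let $r_s(x,y)$ be the image of $f(e^{-s}x+e^{-2s}Ly)$ under a local section of the submersion through $p$. Then \eqref{blowup} holds.

If $R$ is nowhere horizontal, then $W_2\neq0$. If $R$ is horizontal, then $W_2=0$, and differentiating \eqref{horizontal} at $0$ gives
\[(d^2f_2)_0(x,x')=\tfrac12[x,x']\qquad(x,x'\in W_1).\]
The left side is symmetric and the right side is antisymmetric, so both vanish. Thus $Q=0$ and $W_1$ is abelian. In both cases we have a sheet.

\medskip
\item {\it Convergence in $X$.} Write $r=r_s(x,y)$, and put $q_s(x,y,\sigma)=\ell_r(\sigma)$ and $t=s/|V(p)|$. Since $|V|$ is Lipschitz, $|V(r)|t=s+O(se^{-s})$. So by \eqref{shift}, the point $F_t(q_s(x,y,\sigma))$ is at distance $o(1)$ from $\ell_r(s+\sigma)$.

The rays $\tau\mapsto\ell_r(\tau)$ and $\tau\mapsto g\nu(r)a_\tau o$ have the same endpoint, and their initial points both tend to $p$. Hence $\ell_r(s+\sigma)$ is at distance $o(1)$ from
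\[g\nu(r)a_{s+\sigma}o=ga_s\,\delta_s(\nu(r))\,a_\sigma o.\]
Now apply $(ga_s)^{-1}$ and use \eqref{blowup}.\qedhere
\end{enumerate}
\end{proof}

\section{Crossing Sheets}

\begin{defn}
Let $g\in G$ and let $\Sigma$ be a sheet. The pair $(g,\Sigma)$ is {\it crossing} if, for some $\gamma\in\Gamma-\{1\}$, the submanifolds $g\Sigma$ and $\gamma g\Sigma$ have a point of transverse intersection.
\end{defn}

This condition depends only on $\Sigma$ and the coset $\Gamma g$. It is open in $g$ and in the parameters $W_1,W_2,Q$.

\begin{lem}
Let $U<N$ be a one-parameter subgroup preserving a sheet $\Sigma$. If $\Gamma gU$ is dense in $G$, then $(g,\Sigma)$ is crossing.
\end{lem}

\begin{proof}
We first find $k\in K$ such that $\Sigma$ and $k\Sigma$ are transverse at $o$. Let $m\leq n/2$ be the codimension of $\Sigma$. We may assume $m>0$. Let $S\subset S^{n-1}$ be the unit sphere of the normal space at $o$. We need $kS\cap S=\emptyset$. Since $K$ is transitive on $S^{n-1}$, the action map $K\times S\to S^{n-1}$ is a submersion. The preimage of $S$ has dimension
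\[\dim K+2(m-1)-(n-1)<\dim K,\]
so it does not project onto $K$. This gives $k$.

Consequently the set of $h\in G$ for which $h\Sigma$ meets $g\Sigma$ transversely somewhere is open, and it contains $gk$. It stays open and nonempty when we remove the closed curve $gU$. By density it contains an element $\gamma g\nu$ with $\nu\in U$ and $\gamma\neq1$. As $\nu\Sigma=\Sigma$, the pair is crossing.
\end{proof}

\begin{lem}
There is a null set $Z\subset M$ with the following property. Let $U<N$ be a nontrivial one-parameter subgroup, and suppose that $\Gamma gU$ is not dense in $G$. If the image of $gv_0$ in $T^1M$ is backward recurrent, then its base point is in $Z$.
\end{lem}

\begin{proof}
The unipotent group $U'=gUg^{-1}$ has a unique fixed point in $X\cup\partial X$, namely $\xi=gv_0^-$. By Ratner's theorem $\overline{\Gamma U'}=\Gamma H$, where $H\neq G$ belongs to a countable family. There are two cases.

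\medskip
\textbf{Case 1:} $H$ fixes a point of $\partial X$.

This point must be $\xi$. Since $H$ is noncompact, its lattice $\Gamma\cap H$ contains some $\gamma\neq1$. If $\gamma$ were parabolic, its displacement would tend to 0 along every ray to $\xi$. Such a ray leaves every compact subset of $M$, contrary to recurrence. So $\gamma$ is loxodromic. Let $Y$ be its axis.

\medskip
\textbf{Case 2:} $H$ fixes no point of $\partial X$.

The radical of $H$ is solvable, so its limit set has at most two points. This set is invariant under the connected group $H$, so it is empty. Thus the radical is a compact torus, which is central, and $S=[H,H]$ is semisimple with unbounded orbits. Let $Y$ be the totally geodesic orbit of $S$ given by the Karpelevich--Mostow theorem.

For $h\in H$, the set $hY$ is another totally geodesic orbit of $S$. It is at finite Hausdorff distance from $Y$, so it has the same ideal boundary, and hence equals $Y$. Therefore $Y$ is an orbit of $H$, and $\xi\in\partial Y$. If $Y=X$, then the Lie algebra of $S$ contains all infinitesimal transvections at a point, and $S=G$. So $Y\neq X$. Finally, $\Gamma Y$ is closed in $X$, because $\Gamma H$ is closed and the orbit map $G\to X$ is proper.

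\medskip
In both cases $\xi\in\partial Y$, where $Y$ belongs to a fixed countable family of proper totally geodesic submanifolds with closed image in $M$. Let $Z$ be the union of these images. The distance from the backward ray of $gv_0$ to $Y$ tends to 0. By recurrence, the base point lies in the image of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem A]
For each integer $j$, the sheets with $\|Q\|\leq j$ form a compact family. Let $\C_j\subset T^1M$ consist of the images of the vectors $gv_0$ such that $(g,\Sigma)$ fails to be crossing for some $\Sigma$ in this family. Crossing is an open condition and $\Gamma\backslash G\to T^1M$ is proper, so $\C_j$ is closed. By Lemmas 5.1 and 5.2, each $\C_j$ satisfies the hypothesis of Lemma 3.2.

We may therefore choose a particle $p$ which satisfies Lemma 4.2, and also the conclusion of Lemma 3.2 for every $\C_j$. Let $g$, $\Sigma$, $\Psi$ and $q_s$ be given by Lemma 4.2, and take $j\geq\|Q\|$. The orbit of $u(p)$ accumulates outside $\C_j$. So there are $s_i\to+\infty$ and $\gamma_i\in\Gamma$ with
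\[\gamma_iga_{s_i}\to g_\infty,\]
where $(g_\infty,\Sigma)$ is crossing. Let $\gamma\neq1$ be such that $g_\infty\Sigma$ and $\gamma g_\infty\Sigma$ meet transversely somewhere.

Put $t_i=s_i/|V(p)|$. By Lemma 4.2, the maps $\gamma_iF_{t_i}\circ q_{s_i}$ converge to $g_\infty\Psi$ uniformly on compact sets. By the stability of transverse intersections, for large $i$ there are particles $q,q'\in B$ with
\[\gamma_iF_{t_i}(q)=\gamma\gamma_iF_{t_i}(q').\]
Since $\gamma$ has no fixed point in $X$, we have $q\neq q'$. These two particles collide in $M$ at time $t_i$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Part (1) is a special case of Theorem A. In part (2), the flow of the time dependent field $w$ consists of diffeomorphisms, and its trajectories are geodesics. So $V=w(\cdot,0)$ is collision-free. Hence $V=0$, and then $w=0$.

In part (3), let $V$ be the velocity at an interior time of the interval, which we take to be $t=0$. The trajectories are again geodesics, so the flow is $F_t$ for small $t$, and $J_t=1$ there. By \eqref{jacobian}, $J_t(p)$ is real analytic in $t$, so $J_t=1$ for all $t$. Thus $F_t:M\to M$ is a covering map. It is homotopic to the identity, so it is a diffeomorphism. Again $V$ is collision-free, and $V=0$.
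\end{proof}

\begin{rmk}
Both directions of time are needed in Theorem A. Particles which move straight out a cusp at unit speed never collide in the future. The volume hypothesis cannot be dropped either, since hyperbolic space is foliated by geodesics.
\end{rmk}

\section{Continuous Motions in Dimension 3}

In this section $M$ is a closed 3-manifold of negative curvature, and $V$ is a continuous collision-free unit vector field on an open subset. We will show that the endpoint maps $e^\pm$ are uniform limits of maps into graphs, and deduce that $V$ is stationary.

First we fix a scale. Take $x\in X$ and an orthonormal basis $v_1,v_2,v_3$ of $T_xX$. The Hessian of a distance function $d(P,\cdot)$ is uniformly bounded outside the unit ball about $P$. So there is $\epsilon>0$ such that
\begin{equation}\label{taylor}
\big|d(P,\exp_xy)-d(P,x)-\langle w,y\rangle\big|\leq\epsilon/8
\end{equation}
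whenever $y\in[-\epsilon,\epsilon]^3$ and $d(P,x)\geq2$. Here $w$ is the gradient of $d(P,\cdot)$ at $x$. Call $\exp_x([-\epsilon,\epsilon]^3)$ {\it the cube}.

Let $p\in X$ be a lift of any particle. Choose a closed ball $B$ about $p$, of radius $\rho<\epsilon/4$, which embeds in the domain of $V$. Take it so small that $e^+(B)$ and $e^-(B)$ lie in disjoint open disks $D^+,D^-\subset\partial X$. Identify each disk with $\R^2$.

\begin{lem}
The image under $e^\pm$ of a loop in $B$ has winding number zero about every point of $D^\pm$ which it misses.
\end{lem}

\begin{proof}
It is enough to treat $e^+$. Suppose that $f:D^2\to B$ is a map such that $e^+\circ f|_{\partial D^2}$ has winding number $d\neq0$ about $\xi$. Let $\Delta$ be a closed round disk centered at $\xi$ which this loop misses. Use polar coordinates $(\theta,r)\in\partial X\times(0,\infty)$ centered at $p$. There are three steps.

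\begin{enumerate}
\item {\it For large $t$, every path with $\theta\in\Delta$ which runs from $r<t-\rho$ to $r>t+\rho$ meets $F_t(B)$.}

For $q\in B$, the point $F_t(q)$ is within $\rho$ of the point $(e^+(q),t)$, because the two rays have the same endpoint. Write $F_t\circ f=(\theta_t,r_t)$. Then $|r_t-t|\leq\rho$, and $\theta_t\to e^+\circ f$ uniformly. So for large $t$, the map $\theta_t$ takes values in $D^+$, and its boundary loop misses $\Delta$ and winds $d$ times around it.

Let $(\alpha(\tau),\beta(\tau))$, $0\leq\tau\leq1$, be the path. Consider the map $D^2\times[0,1]\to\R^3$ given by
\[(z,\tau)\mapsto\big(\theta_t(z)-\alpha(\tau),\ r_t(z)-\beta(\tau)\big).\]
The linear homotopy to $(\theta_t(z)-\xi,\frac12-\tau)$ has no zero on the boundary. So the map has degree $\pm d$ at the origin, and it vanishes somewhere.

\medskip
\item {\it For large $t$ there are distinct $\gamma_1,\gamma_2\in\Gamma$ such that $\gamma_jF_t(B)$ meets every path in the cube joining the faces $y_j=\pm\epsilon$.}

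Let $\Delta'$ be a smaller open disk concentric with $\Delta$. The unit vectors based very near $p$ with forward endpoint in $\Delta'$ form a nonempty open set. By mixing, for all large $t$ some translate, by $\gamma_j$, of its image under $\Phi_t$ contains a vector very near $v_j$.

With these neighborhoods small enough, $P_j=\gamma_jp$ satisfies $|d(P_j,x)-t|\leq\epsilon/8$, and the gradient of $d(P_j,\cdot)$ at $x$ is within $1/16$ of $v_j$. In particular $\gamma_1\neq\gamma_2$. By \eqref{taylor},
\[|d(P_j,\exp_xy)-t-y_j|\leq3\epsilon/8\]
on the cube. So $\gamma_j^{-1}$ takes the two faces into $r<t-\rho$ and $r>t+\rho$. It takes the cube to a set which is far from $p$ and at bounded distance from a ray ending in $\Delta'$. For large $t$ this set has $\theta\in\Delta$, and the first step applies.

\medskip
\item {\it The collision.}

Let $S_j$ be the intersection of $\gamma_jF_t(B)$ with the cube. Let $h_j$ be the distance to $S_j$, with a minus sign on the components of its complement in the cube which meet the face $y_j=-\epsilon$. Then $h_j$ is continuous, nonpositive on that face, and nonnegative on the opposite one. By the Poincar\'e--Miranda theorem, $h_1$, $h_2$ and $y_3$ have a common zero. Hence $\gamma_1F_t(q_1)=\gamma_2F_t(q_2)$ for some $q_1,q_2\in B$. Since $\Gamma$ acts freely, $q_1\neq q_2$. This is a collision.\qedhere
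\end{enumerate}
\end{proof}

\begin{lem}
Let $\Lambda^\pm\subset D^\pm$ be the 1-skeleton of the square grid of mesh $\eta$. There is a continuous map $B\to\Lambda^\pm$ within $2\eta$ of $e^\pm$.
\end{lem}

\begin{proof}
Write $e=e^\pm$, and let $R$ be a closed square of the grid with center $\xi$. By Lemma 6.1, the argument of $e-\xi$ has a continuous real lift on the locally path connected set $B-e^{-1}(\xi)$. Restrict this lift to $e^{-1}(\partial R)$, and extend it over $e^{-1}(R)$ by Tietze's theorem. Send each point of $e^{-1}(R)$ to the point of $\partial R$ with that argument. This map agrees with $e$ on $e^{-1}(\partial R)$, so the maps for the different squares fit together.
\end{proof}

\begin{proof}[Proof of Theorem B]
The unit vectors with endpoints in $D^-\times D^+$ form a product $D^-\times D^+\times\R$, on which the geodesic flow acts by translation. Let $\Pi=\Lambda^-\times\Lambda^+\times\R$, where $\R$ is divided into intervals of length $\eta$. This is a 3-dimensional cell complex. By Lemma 6.2 and cellular approximation, there is a map $V_\eta:B\to\Pi$, cellular for a fine triangulation of $B$, such that $V_\eta\to V$ uniformly as $\eta\to0$.

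Consider the cellular 3-chain $c=(V_\eta)_*[B]$. Its support is contained in $V_\eta(B)$. Its boundary is supported in the smallest subcomplex $L$ containing $V_\eta(\partial B)$.

Let $\pi:T^1X\to X$ be the projection. For small $\eta$, the set $\pi(L)$ misses the closed ball of radius $\rho/2$ about $p$, and the sphere $\pi\circ V_\eta|_{\partial B}$ is nonzero in $H_2(X-\{p\})$. On the other hand, $V_\eta|_{\partial B}$ is null-homologous in $L\cup\operatorname{supp}c$. So the support of $c$ contains a vector $w_\eta$ based at $p$. As $w_\eta\in V_\eta(B)$ and $V$ is continuous, $w_\eta\to V(p)$.

Every 3-cell of $\Pi$ is the product of an edge of $\Lambda^-$, an edge of $\Lambda^+$ and an interval. The product of these two edges with an endpoint of the interval is a face of exactly two 3-cells. Unless this face lies in $L$, the two cells have the same coefficient in $c$. The orbit segment $\Phi_\sigma w_\eta$, $|\sigma|\leq\rho/2$, misses $L$. It therefore stays in the support of $c$, and so in $V_\eta(B)$.

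Letting $\eta\to0$, we get $\Phi_\sigma V(p)\in V(B)$ for $|\sigma|\leq\rho/2$. That is, $\Phi_\sigma V(p)=V(F_\sigma(p))$. Since $p$ was arbitrary, $V$ is stationary. If $V$ is defined on all of $M$, it is tangent to a continuous foliation by geodesics. For hyperbolic $M$ this is excluded by [Z1].
\end{proof}

\section{Concluding Remarks}

Our results do not cover merely continuous motions in dimensions above 3. In even dimensions a closed hyperbolic manifold has no unit vector field at all, so the first case left is dimension 5.

\medskip
\textbf{Question:} Can a closed hyperbolic manifold of odd dimension at least 5 have a continuous geodesic motion?
\medskip

Without derivatives, the set of forward endpoints need not look flat at small scales, and Lemma 4.2 is not available. Section 6 avoids this difficulty because an open subset of the sphere at infinity needs no flattening.

Variable curvature in higher dimensions, and symmetric spaces of higher rank, are also not covered. In variable curvature we have no substitute for Ratner's theorem. In higher rank the motion still preserves volume [ABMZ], but $K$ is no longer transitive on directions. The dimension count in Lemma 5.1 then does not produce a transverse translate.

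\end{document}
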